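\documentclass[12pt]{article}
\usepackage{amsmath}
\def \be{\begin{equation}}
\def \ee{\end{equation}}
\begin{document}

\begin{center}
{\Large\bf Conformal Field Theory Solutions For Two Dimensional Magnetohydrodynamics With Exact Equipartition and The Iroshnikov-Kraichnan Spectrum}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A single logarithmic pair of fields cannot give positive definite velocity and magnetic spectra, so it cannot realize the Alfv\'en effect. We construct conformal field theories which do realize it. They have exact equipartition, and they satisfy the Hopf equations and the cascade condition. An explicit condensate makes the flux of mean square magnetic potential a non-zero constant at leading order in the cut-off. Every spectrum $k^{-\gamma}$ with $\frac13<\gamma<7$ occurs, and the lower bound is sharp. In particular, a logarithmic theory with $c=-\frac{431}{4}$ gives $E(k)\sim k^{-3/2}\log k$.
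\end{abstract}

\section*{1 - Introduction}

Polyakov [1] proposed to solve the Hopf equations of two dimensional turbulence by conformal field theory (CFT), and many minimal models were found to meet his conditions [2,3]. The method was carried over to magnetohydrodynamics (2D-MHD) in [4,5]. Rahimi Tabar and Rouhani [6] added the Alfv\'en effect, which requires the stream function $\phi$ and the flux function $\psi$ to have equal dimensions. The minimal model solutions they list either use the same field for both, or have only nearly equal dimensions. In [7] they took $\phi$ and $\psi$ to be a logarithmic pair [8], and obtained a model with $c=-\frac{209}{7}$ and $E(k)\sim k^{-13/7}\log k$.

Flohr [9] introduced a tensor product of logarithmic theories for the ordinary fluid, and suggested that it has room for the Alfv\'en effect. In the magnetic version worked out by Skoulakis and Thomas [10], however, the two potentials have dimensions $-1$ and $0$. A separate difficulty was stressed by Falkovich and Hanany [3]: the conformal correlators carry no flux. For the ordinary fluid, vacuum expectation values and boundaries have been invoked to supply one [1,9,11,12].

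We know of no earlier CFT solution of 2D-MHD in which two independent fields are in equipartition with positive spectra, or in which the flux has been computed and found not to vanish. In this paper we give solutions with both properties. They obey all the constraints of [7], and their spectra are
\be
E_v(k)=E_B(k)\sim k^{-\gamma}(\log k)^{\ell},\qquad \tfrac13<\gamma<7,\qquad \ell=0,1 .
\label{main}
\ee
All these values occur, except that for $\gamma=1,3,5$ we obtain only the pure power. We also show that no solution has $\gamma\le\frac13$. The family contains the Kolmogorov exponent $\frac53$ and the exponent $\frac{13}{7}$ of [7]. It also contains the Iroshnikov-Kraichnan exponent $\frac32$ [13], which is the one traditionally tied to the Alfv\'en effect and has been reported in simulations [14]. The use of tensor products follows [9], and the idea that the flux comes from a condensate is due to [1].

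The constraints are set out in section 2. In section 3 we derive their general consequences for the spectrum and the flux. The theories are constructed in section 4, and the condensate in section 5.

\section*{2 - Equipartition and the conformal constraints}

Write $v_\alpha=e_{\alpha\beta}\partial_\beta\phi$, $B_\alpha=e_{\alpha\beta}\partial_\beta\psi$ and $u\wedge w=e_{\alpha\beta}u_\alpha w_\beta$. In the inertial range the vorticity $\omega=\nabla^2\phi$ and the flux function evolve by
\be
\dot\omega=-\nabla\phi\wedge\nabla\nabla^2\phi+\nabla\psi\wedge\nabla\nabla^2\psi,
\qquad
\dot\psi=-\nabla\phi\wedge\nabla\psi .
\ee
The products are defined by point splitting. Put $x_{1,2}=X\pm a/2$ with $X=x+sa$, and let a bar denote the average over directions of $a$ at fixed $x$. Then
\begin{align}
\dot\omega_a(x)&=-\overline{(\nabla_1\wedge\nabla_2)\nabla_2^2\,[\phi(x_1)\phi(x_2)-\psi(x_1)\psi(x_2)]},\label{om}\\
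\dot\psi_a(x)&=-\overline{(\nabla_1\wedge\nabla_2)\,\phi(x_1)\psi(x_2)} .\label{ps}
\end{align}
The choice $s=\frac12$ is that of [1], and $s=0$ is that of [3,6]. Our results hold for every $s$. Points of the plane will also be treated as complex numbers.

By a solution we mean a CFT with two spinless primary fields $\phi,\psi$, possibly logarithmic, together with a homogeneous, isotropic and scale covariant state, such that the following hold.
\begin{itemize}
\item[(A)] \emph{Alfv\'en effect.} Both fields have weights $(h,h)$ with $h<0$. In the inertial range $E_v(k)=E_B(k)$, and the $2\times2$ matrix of spectra of $\phi$ and $\psi$ is positive definite.
\item[(B)] \emph{Hopf equations.} As $a\to0$, $\dot\omega_a$ and $\dot\psi_a$ tend to zero in every correlator with fields at other points. The whole inviscid Hopf chain is then satisfied.
\item[(C)] \emph{Cascade condition} [4,7]. The field $\chi$ of lowest dimension in $\phi\times\psi$ has
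\be
h+h_\chi=-2 .\label{casc}
\ee
\item[(D)] \emph{Flux.} The leading term of $\langle\dot\psi_a(x)\psi(y)\rangle$ as $a\to0$ is non-zero and independent of $x-y$.
\end{itemize}
The constraints used in [7] are the first sentence of (A), and (C). Condition (C) is the dimension count which (D) suggests, but it does not imply (D).

\section*{3 - The energy spectrum and the flux problem}

For $k\neq0$ the Fourier transform of $|x|^{-4h}$ is
\be
f(h)\,k^{4h-2},\qquad f(h)=\pi\,4^{1-2h}\,\frac{\Gamma(1-2h)}{\Gamma(2h)} .\label{ft}
\ee
Differentiating in $h$, the transform of $-2|x|^{-4h}\log|x|^2$ is
\be
\big[\,4f(h)\log k+f'(h)\big]\,k^{4h-2}.\label{ftlog}
\ee
Terms supported at $k=0$ deal with the infrared divergence as in [1,7], and they do not affect the inertial range. The energy spectrum is $k^3$ times these expressions, so
\be
\gamma=-4h-1 .
\ee

\medskip\noindent\emph{One logarithmic pair is not enough.}
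A logarithmic pair $(C,D)$ has [8,15]
\be
\langle CC\rangle=0,\quad \langle CD\rangle=b\,|x|^{-4h},\quad
\langle DD\rangle=|x|^{-4h}(b'-2b\log|x|^2),
\ee
with $b\ne0$. In this basis the matrix of spectra has a zero on the diagonal, and its determinant is $-b^2f(h)^2k^{8h-4}$. If $\phi$ and $\psi$ are independent real combinations of $C$ and $D$, their matrix is therefore never positive definite. When $f(h)\neq0$, as for $h=-\frac57$, it has a negative eigenvalue. In [7] one has $\phi=C$, so that the kinetic spectrum is in fact zero. The same objection applies to the model $c_{6,1}=-24$ with $h=h_\chi=-1$, which also solves eq.(\ref{casc}).

\medskip\noindent\emph{The conformal vacuum has no flux.}
Any three points can be sent to their mirror images by a M\"obius map $F$. Distances between them are preserved, so the identity
$$|F(x_i)-F(x_j)|^2=|F'(x_i)|\,|F'(x_j)|\,|x_i-x_j|^2$$
gives $|F'|=1$ at all three. Spinless primaries, logarithmic or not, transform through $|F'|$ alone. Hence the vacuum correlator $\langle\phi\psi\psi\rangle$ is even under reflection, and by eq.(\ref{ps}) the flux $\langle\dot\psi_a(x)\psi(y)\rangle$ is odd. It depends only on $|x-y|$, so it vanishes. This extends the observations of [1,3] to logarithmic fields. To meet (D) the state must break special conformal invariance.

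\medskip\noindent\emph{A bound on the exponent.}
The flux correlator contains three fields and two derivatives. Up to polynomials in logarithms it is thus homogeneous of degree $-6h-2$ in $a$ and $x-y$ together. By (D) its leading term is $|a|^{-6h-2}$ times a non-negative power of $\log|a|$, and by (B) this tends to zero. Every solution therefore has
\be
\kappa\equiv-1-3h>0,\qquad\text{that is}\qquad \gamma>\tfrac13 .\label{bound}
\ee
The limiting value is the one which dimensional analysis gives for this cascade [16].

\medskip\noindent\emph{Counting powers of the cut-off.}
Let $G(x_1,x_2)$ be one of the products in eqs.(\ref{om}) and (\ref{ps}). Expand it about the midpoint,
\be
G=\sum_O a^{h_O-2h}\,\bar a^{\bar h_O-2h}\,O(X).
\ee
The sum includes descendants, and $O$ may be a polynomial in $\log|a|$. Let $d$ be the number of derivatives, so $d=4$ for $\dot\omega_a$ and $d=2$ for $\dot\psi_a$. We need three rules.

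(i) If $G$ is symmetric in $x_1,x_2$, it is even in $a$, and only even spins $h_O-\bar h_O$ occur.

(ii) Terms of spin zero contribute nothing. Their coefficient depends on $|a|$ only, so eqs.(\ref{om}) and (\ref{ps}) apply to $O$ a linear operation which commutes with translations and rotations. Such an operation is a series in $\nabla^2$ and is even under reflection. It also contains exactly one $e_{\alpha\beta}$, so it is zero.

(iii) Any other term contributes at most of order
\be
|a|^{2H-4h-d},\qquad H=\max(h_O,\bar h_O),\label{count}
\ee
up to logarithms. Indeed, Taylor expansion about $x$ produces operators $\partial^j\bar\partial^{j'}O$ with the power $|a|^{h_O+\bar h_O+j+j'-4h-d}$. The angular average keeps only those with $h_O+j=\bar h_O+j'$, and this common value is at least $H$.

\section*{4 - Constructing the conformal field theories}

We use three standard ingredients. All their fields below are spinless.

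The first is the minimal model with $c=13-6\tau-6/\tau$, where $\tau=p/q$ in lowest terms, $p>q\geq2$ and $p\ge4$. Its fields $\sigma=\Phi_{1,2}$ and $\sigma'=\Phi_{1,3}$ satisfy
\be
\sigma\times\sigma=1+\sigma',\qquad h_\sigma=-\frac12+\frac{3}{4\tau},\qquad h_{\sigma'}=-1+\frac2\tau ,
\ee
with non-zero coefficients [17]. For irrational $\tau$ the same holds in the generalized minimal model [18], which we shall need only for irrational $\gamma$.

The second is a compact free boson. Its vertex operators ${\cal V}_\beta$ have weight $\beta^2$ and correlators $\prod_{i<j}|x_{ij}|^{4\beta_i\beta_j}$ when $\sum\beta_i=0$. For $g>0$ we write $U_g=({\cal V}_{\sqrt g}+{\cal V}_{-\sqrt g})/\sqrt2$, which has weight $g$.

The third is the local $c=-2$ theory of symplectic fermions [19]. It contains a logarithmic partner $\Lambda$ of the identity, with $\langle1\rangle=0$, $\langle\Lambda\rangle=1$ and
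\be
\Lambda(x)\Lambda(0)=-(\log|x|^2)^2-2\log|x|^2\,\Lambda(0)+\ldots\label{sf}
\ee
The omitted terms vanish as $x\to0$, and all weights in this product are non-negative integers. We include this factor when $\ell=1$ and leave it out when $\ell=0$.

Now fix $h$ with $-2<h<-\frac13$, which is the range $\frac13<\gamma<7$.

Choose an integer $m>10\kappa$. Let $Z$ be the product of the fields $\sigma$ of $m$ copies of the model $\tau=\frac53$. There $h_\sigma=-\frac1{20}$ and $h_{\sigma'}=\frac15$. Define
\be
\Phi=\Lambda^\ell\,Z\,U_{g_0},\qquad g_0=\frac m{20}-\frac\kappa2>0 .
\ee
Then $\Phi$ has weight $-\kappa/2$, while all operators in $\Phi\times\Phi$ have $h_O,\bar h_O\ge0$.

Next choose an integer $n>2+h$ such that
\be
\tau=\frac{2n}{n-2-h}
\ee
is not an integer. The value $n=5$ always works, since then $2<\tau<3$. Let $P$ and $P'$ be the products of the fields $\sigma$ and $\sigma'$ of $n$ copies of this model. Their weights are $-\frac18(n+6+3h)$ and $-2-h$. With two further bosons define
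\be
A=P\,U_g\,U_{1/4},\qquad g=\frac{n-h}{8}>0 .
\ee
The weight of $A$ is $-\frac12(1+h)$, and $\langle A\rangle=0$. Since $h_{\sigma'}<0$, all operators in $A\times A$ have $h_O,\bar h_O\ge-2-h$, and the lowest one is $P'$.

Take two independent copies $A_+$ and $A_-$, and set
\be
z_\pm=N\,\Phi\,A_\pm,\qquad \phi=z_++z_-,\qquad\psi=z_+-z_- ,\label{def}
\ee
where $N^2=\pm1$. Thus $z_\pm$ are the potentials of the Els\"asser variables [20]. Their weight is $-\frac\kappa2-\frac12(1+h)=h$. The central charge of the full tensor product is
\be
c=2n\Big(13-6\tau-\frac6\tau\Big)-\frac{3m}5+5-2\ell .\label{cc}
\ee
Exchange of the two copies is the symmetry $\psi\to-\psi$. For $\ell=1$ the fields $z_+$ and $z_-$ belong to two different logarithmic pairs, which avoids the obstruction of section 3.

\medskip\noindent\emph{Condition (A).}
Because $\langle A\rangle=0$ we have $\langle z_+z_-\rangle=0$. Hence
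\be
\langle\phi(x)\phi(0)\rangle=\langle\psi(x)\psi(0)\rangle=2N^2|x|^{-4h}(-2\log|x|^2)^\ell,\qquad\langle\phi(x)\psi(0)\rangle=0 .
\ee
The matrix of spectra is a multiple of the unit matrix, so equipartition is exact. If $f(h)\ne0$, choose $N^2$ to have the sign of $f(h)$. Then eqs.(\ref{ft}) and (\ref{ftlog}) give the positive spectra $k^{-\gamma}$ and $k^{-\gamma}\log(k/k_0)$, where $k>k_0$ and $k_0$ is the infrared scale. In our range $f$ vanishes only at $\gamma=1,3,5$, and these zeros are simple. There we take $\ell=1$ and $N^2$ of the sign of $f'(h)$, which gives the pure power. These are the spectra of eq.(\ref{main}).

\medskip\noindent\emph{Condition (C).}
Writing $1,2$ for $x_1,x_2$, eq.(\ref{def}) gives
\begin{align}
\phi(1)\phi(2)-\psi(1)\psi(2)&=2\,[z_+(1)z_-(2)+z_-(1)z_+(2)],\label{e1}\\
\phi(1)\psi(2)&=[z_+(1)z_+(2)-z_-(1)z_-(2)]\nonumber\\
&\quad-[z_+(1)z_-(2)-z_-(1)z_+(2)].\label{e2}
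\end{align}
The product $A_+(1)A_-(2)$ is regular, and its Taylor series starts at weight $-1-h$. Together with the bounds found above, this shows that
\be
h_O,\bar h_O\ge-1-h\ \ \text{in } z_+\times z_-,\qquad
h_O,\bar h_O\ge-2-h\ \ \text{in } z_\pm\times z_\pm .\label{low}
\ee
The lowest field in eq.(\ref{e2}) is therefore $\chi=P'_+-P'_-$, accompanied by its partner $\Lambda\chi$ when $\ell=1$. Its weight is $-2-h$, which is eq.(\ref{casc}).

\medskip\noindent\emph{Condition (B).}
The product (\ref{e1}) is symmetric. By rules (i) and (ii) only spins of modulus at least two contribute, so $H\ge1-h$ by eq.(\ref{low}). The first bracket of eq.(\ref{e2}) is also symmetric, and gives $H\ge(-2-h)+2=-h$. In the second bracket the spin has modulus at least one, and $H\ge(-1-h)+1=-h$. In all three cases the exponent in eq.(\ref{count}) is at least $-2-6h=2\kappa$. Up to logarithms,
\be
\dot\omega_a=O(|a|^{2\kappa}),\qquad\dot\psi_a=O(|a|^{2\kappa}),\label{hopf}
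\ee
and both tend to zero.

The inequality $h_\chi>2h$ of [1,6] holds here only for $\gamma>\frac53$, but it is not needed. The low lying fields $P'_\pm$ cancel between the Reynolds and Maxwell stresses in eq.(\ref{e1}), and $\dot\psi_a$ has two derivatives fewer than $\dot\omega_a$.

\section*{5 - The condensate and the constant flux}

It remains to satisfy (D). We add to the vacuum a state at infinity which has weight zero and is odd under reflection.

The product $U_{1/4}\times U_{1/4}$ contains the cosine $U_1$ of the same boson. So $A\times A$ contains $A'=P'U_1$, of weight $-1-h$, with non-zero coefficient. The primary field
\be
Q_0=Z\,U_{g_0}\,A'_+\,A_-
\ee
has weight $-\frac\kappa2-(1+h)-\frac12(1+h)=-1$. Let $\langle Q_0|$ be the state obtained by sending it to infinity.

If a boson has charge $\pm\beta$ in $\langle Q_0|$, define $K=L_1/(2\beta^2)$, using the Virasoro generator of that boson alone. Let $K_0$ be this operator for the boson in $\Phi$. Let $K_\pm$ be the ones for the bosons of $U_{1/4}$ in $A_\pm$. Since $[L_1,L_{-1}]=2L_0$ in each factor, the total translation generator obeys $\langle Q_0|K_iL_{-1}=\langle Q_0|$ for each $i$. Therefore the state
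\be
\langle Q|=\frac1{2i}\langle Q_0|\Big[(\bar K_+-\bar K_0)(K_--K_0)-(K_+-K_0)(\bar K_--\bar K_0)\Big]\label{Q}
\ee
is annihilated by $L_{-1}$ and $\bar L_{-1}$, and it has weights $(0,0)$. Let $\langle\tilde Q|$ be its image under exchange of the two copies. We define averages by
\be
\langle\cdots\rangle=\langle0|\cdots|0\rangle+\lambda_0\big(\langle Q|+\langle\tilde Q|\big)\cdots|0\rangle .
\ee
They are homogeneous, isotropic, scale covariant and invariant under $\psi\to-\psi$.

Charge conservation for the boson in $\Phi$ shows that the vacuum contributes only to correlators of an even number of fields $z_\pm$, and the condensate only to those of an odd number. The spectra are thus unchanged. Condition (C) and eq.(\ref{hopf}) concern operator products, so they also remain true.

We now compute the three point functions. By charge conservation $\langle Q|$ needs at least two fields $z_+$ and one field $z_-$, so it is enough to find
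$$W(1,2;3)=\langle Q|z_+(1)z_+(2)z_-(3)|0\rangle .$$
Consider a vertex operator of charge $-\beta$ at a distant point $w$. Its contraction with ${\cal V}_{\beta_j}(x_j)$ has holomorphic part $(w-x_j)^{-2\beta\beta_j}$, and the relative term of order $1/w$ is the insertion of $L_1$. Hence $K$ multiplies a product of vertex operators by its centre of charge $\sum\beta_jx_j/\beta$, and $\bar K$ by the complex conjugate. The factors of $W$ are then as follows.
\begin{itemize}
\item $\langle A'|A(1)A(2)|0\rangle$ is a non-zero constant, because $A'$ has twice the weight of $A$. Here $K_+=\frac12(x_1+x_2)$.
\item $\langle A|A(3)|0\rangle$ is a non-zero constant, and $K_-=x_3$.
\item The boson in $\Phi$ gives three terms with equal coefficients, according to which point $x_k$ has the charge opposite to the other two. They are
\be
u_k=\Big(\frac{|x_{ij}|}{|x_{ik}|\,|x_{jk}|}\Big)^{4g_0},\qquad\text{with}\quad K_0=x_i+x_j-x_k ,
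\ee
where $\{i,j,k\}=\{1,2,3\}$.
\item The remaining factor
$$\Xi=(-1)^\ell\,\langle Z|Z(1)Z(2)Z(3)|0\rangle\,\langle\Lambda(1)\Lambda(2)\Lambda(3)\rangle^\ell ,$$
in which we have included a sign for convenience, is symmetric in the three points.
\end{itemize}
Eq.(\ref{Q}) multiplies each term by $(K_+-K_0)\wedge(K_--K_0)$. With $S=x_{13}\wedge x_{23}$, this equals $-S$, $S$ and $0$ for $k=1,2,3$. So, with a non-zero constant,
\be
W(1,2;3)={\rm const}\cdot\Xi\,S\,(u_2-u_1).
\ee
The correlator $\langle Q|\phi(1)\psi(2)\psi(3)|0\rangle$ equals $W(2,3;1)-W(1,3;2)-W(1,2;3)$. For $\phi\phi\phi$ all three signs are positive. The state $\langle\tilde Q|$ contributes equally in both cases. As $S$ is totally antisymmetric, we obtain the exact formulae
\be
\langle\phi(1)\psi(2)\psi(3)\rangle=\lambda\,\Xi\,S\,(u_2-u_3),\qquad\langle\phi(1)\phi(2)\phi(3)\rangle=0 .\label{three}
\ee
Here $\lambda$ is a non-zero multiple of $\lambda_0$, and we choose it real.

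Let $a=x_{12}\to0$ at fixed $r=X-x_3$. Then $S=a\wedge r$, $u_2\simeq|a|^{-4g_0}$, and $u_3=O(|a|^{4g_0})$. The identity is the lowest operator in $Z\times Z$, so with eq.(\ref{sf}) we have $\Xi\simeq|a|^{m/5}(\log|a|^2)^{2\ell}$. Since $m/5-4g_0=2\kappa$,
\be
\langle\phi(1)\psi(2)\psi(3)\rangle\simeq\lambda\,\varepsilon(a)\;a\wedge r,\qquad\varepsilon(a)=|a|^{2\kappa}(\log|a|^2)^{2\ell}.
\ee
The corrections form a convergent operator product expansion, which may be differentiated term by term. They carry either a higher power of $|a|$ or a lower power of $\log|a|$. In these variables $\nabla_1\wedge\nabla_2=\nabla_a\wedge\nabla_r$, and
$$(\nabla_a\wedge\nabla_r)\,[\varepsilon\;a\wedge r]=\nabla_a\cdot(\varepsilon\,a)\simeq2(1+\kappa)\,\varepsilon=-6h\,\varepsilon .$$
Eq.(\ref{ps}) now gives
\be
\langle\dot\psi_a(x)\psi(y)\rangle=6h\lambda\,\varepsilon(a)\,[1+o(1)] .\label{flux}
\ee
The leading term is non-zero and independent of $x-y$, which is (D). It is also independent of the splitting parameter $s$. Its sign, which fixes the direction of the cascade, is set by $\lambda$.

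No other two point balance is disturbed at this order. The correlators $\langle\dot\omega_a\psi\rangle$ and $\langle\dot\psi_a\phi\rangle$ vanish by the symmetry $\psi\to-\psi$. By eq.(\ref{three}), $\langle\dot\omega_a\phi\rangle$ comes from
$$\langle\psi(1)\psi(2)\phi(3)\rangle=\lambda\,\Xi\,S\,(u_1-u_2),$$
whose leading term is proportional to $\varepsilon\,(a^2\bar r/r-\bar a^2r/\bar r)$. By rule (iii), at order $\varepsilon$ the coefficient of $a^2$ enters through $\bar\partial^2$, and that of $\bar a^2$ through $\partial^2$. Both give zero, so $\langle\dot\omega_a\phi\rangle=o(\varepsilon)$.

This completes the construction. Three members of the family with $\ell=1$ are listed below, with $c$ from eq.(\ref{cc}). For $\ell=0$ the logarithm is absent and $c$ is larger by $2$.
\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{c|cccccccc}
$E(k)$ & $h$ & $h_\chi$ & $n$ & $\tau$ & $g$ & $m$ & $g_0$ & $c$\\ \hline
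$k^{-3/2}\log k$ & $-\frac58$ & $-\frac{11}8$ & $2$ & $\frac{32}5$ & $\frac{21}{64}$ & $9$ & $\frac1{80}$ & $-\frac{431}4$\\
$k^{-5/3}\log k$ & $-\frac23$ & $-\frac43$ & $3$ & $\frac{18}5$ & $\frac{11}{24}$ & $11$ & $\frac1{20}$ & $-\frac{326}5$\\
$k^{-13/7}\log k$ & $-\frac57$ & $-\frac97$ & $2$ & $\frac{28}5$ & $\frac{19}{56}$ & $12$ & $\frac1{35}$ & $-\frac{3181}{35}$
\end{tabular}
\end{center}

These are solutions in the sense of Polyakov's method. We have established positivity for the spectra, but have not constructed a probability measure, nor matched the correlators to forcing and dissipation. The flux (\ref{flux}) decreases with the cut-off as $|a|^{(3\gamma-1)/2}$, up to logarithms. By the argument leading to eq.(\ref{bound}), this power is the same for every solution.

To conclude, an exponent $\gamma<7$ is compatible with equipartition, the Hopf equations and a constant flux if and only if $\gamma>\frac13$. The Alfv\'en effect thus neither forces logarithms nor singles out one theory, and it admits the Iroshnikov-Kraichnan spectrum exactly. Any selection of the exponent must come from further conditions, such as matching to the dissipative range.

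\end{document}
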